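\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand\Q{{\mathbb Q}}
\newcommand\Qbar{\overline{\mathbb Q}}
\newcommand\Kvbar{\overline{K}_v}
\newcommand\cO{\mathcal{O}}
\newcommand\fp{\mathfrak{p}}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Bounded height for colliding orbits]{An elementary proof of bounded height for colliding orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
DeMarco, Ghioca, Krieger, Nguyen, Tucker, and Ye showed that the parameters $t$
at which an algebraic integer and an algebraic non-integer have intersecting
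orbits under $z^2+t$ form a set of bounded height. We give a short proof, with
an explicit bound, by rescaling the parameter and reducing modulo a prime. We
also give a short proof of their general theorem on families of prime power
degree. Neither proof uses B\"ottcher coordinates, canonical heights, or
specialization theorems.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Let $h$ be the absolute logarithmic Weil height on $\Qbar$. To a family of
polynomials $f_t(z)\in\Qbar[t][z]$ and two points $a,b\in\Qbar$, we attach the set
\begin{equation}\label{eq:S}
S:=\{t\in\Qbar:\ f_t^m(a)=f_t^n(b)\text{ for some }m,n\geq 0\}.
\end{equation}
We begin with the quadratic family, where the method is easiest to see:

\begin{theorem}\label{thm:quadratic}
Let $f_t(z)=z^2+t$, and let $a,b$ lie in a number field $K$. Suppose that
$|b|_\fp>\max\{1,|a|_\fp\}$ for some place $\fp$ of $K$ above a prime $p$. Then
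every $t\in S$ satisfies
$$h(t)\leq p^2\,[K:\Q]\,\bigl(h(a)+h(b)+\log 3\bigr).$$
In particular, $S$ has bounded height whenever exactly one of $a$ and $b$ is an
algebraic integer.
\end{theorem}

\noindent
The last assertion, which follows from the first after possibly exchanging $a$
and $b$, is the main theorem of DeMarco, Ghioca, Krieger, Nguyen, Tucker, and Ye
\cite[Theorem~1.1]{DGKNTY}. They deduce it from a result on monic families of
prime power degree \cite[Theorem~7.1]{DGKNTY}, which we prove in full as
Theorem~\ref{thm:general}.

These results are dynamical counterparts of a theorem of Amoroso, Masser, and
Zannier \cite{AMZ}. The proof in \cite{DGKNTY}, the only earlier one that we
know, first reduces to collisions with $m=n$, using the specialization theorem
of Call and Silverman \cite{CS} and a theorem of Baker \cite{Bak}. If the orbits
meet for the first time after $N$ steps, it then shows that
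\begin{itemize}
\item[(i)] $t$ is a root of a polynomial of height $O(d^N)$, where $d=\deg f_t$;
and
\item[(ii)] the degree of $t$ is at least a constant times $d^N$.
\end{itemize}
The main work is in (ii). Extending a construction of Ingram \cite{Ing1}, the
authors build $p$-adic B\"ottcher coordinates in families, prove their
convergence and injectivity from estimates for the coefficients of a generic
iterate, and use them to find a root of unity of large order in a completion of
$K(t)$.

We keep the plan (i)--(ii), as well as the idea of proving (ii) at a prime where
$b$ is not integral; both are due to \cite{DGKNTY}. Our observation is that no
exact root of unity is needed. After rescaling, an escaping orbit is
\emph{congruent} to an orbit of $z^d$, and the congruence already forces a large
residue degree if $p\nmid d$, and a large ramification index if $p\mid d$. The
other steps also become shorter. For (i), we bound the values of the polynomial
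on the unit disc and never expand an iterate. For $m\neq n$, we compare the
sizes of the two orbits when $|t|$ is large.

Several ingredients have close precedents. The size estimates are Tate's
telescoping argument, as used for families in \cite{CS,Ing2}. The case $p=2$ of
Theorem~\ref{thm:quadratic} is an Eisenstein-type argument, akin to
\cite[Proposition~5.1]{DGKNTY}. A version of Proposition~\ref{prop:local} for
points in the domain of the B\"ottcher coordinate is implicit in
\cite[Section~7]{DGKNTY}; see also \cite{BJS} for a later use of that method, and
\cite{AHPW} for the ramification of iterated preimages of $z^d-c$ over local
fields. No result from these papers is used below.

Section~\ref{sec:heights} recalls two classical estimates, and
Section~\ref{sec:quadratic} contains the whole proof of
Theorem~\ref{thm:quadratic}. The last two sections treat general families and
do not depend on Section~\ref{sec:quadratic}: we prove the degree bound in
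Section~\ref{sec:local} and Theorem~\ref{thm:general} in
Section~\ref{sec:general}.

\section{Heights and local fields}
\label{sec:heights}

In this section we fix notation and record two standard facts.

\subsection{Heights of roots}
Let $K$ be a number field. For a place $v$ of $K$, let $|\cdot|_v$ be the
absolute value on $\Kvbar$ extending the usual real or $p$-adic one on $\Q$, and
put $n_v=[K_v:\Q_v]/[K:\Q]$. The archimedean $n_v$ add up to $1$. If $x$ lies in
a finite extension $E$ of $K$, then
$$h(x)=\frac{1}{[E:K]}\sum_v n_v\sum_{\sigma}\log^+|\sigma x|_v,$$
where $\sigma$ runs over the $K$-embeddings $E\to\Kvbar$. For $P\in K[t]$, let
$\|P\|_v$ be the supremum of $|P(t)|_v$ over all $t\in\Kvbar$ with $|t|_v\leq 1$.

\begin{lemma}\label{lem:roots}
If $t_0$ is a root of a nonzero polynomial $P\in K[t]$, then
$$[K(t_0):K]\,h(t_0)\leq\sum_v n_v\log\|P\|_v.$$
\end{lemma}

\begin{proof}
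Factor $P=c\prod_j(t-\theta_j)$ over $\Kvbar$. Jensen's formula for infinite $v$,
and Gauss's lemma for finite $v$, give
$\log|c|_v+\sum_j\log^+|\theta_j|_v\leq\log\|P\|_v$. Discard the roots that are
not conjugate to $t_0$, and sum over $v$ with weights $n_v$. The contribution of
$c$ vanishes by the product formula.
\end{proof}

\subsection{Local fields}
For a finite extension $L$ of $\Q_p$, we write $\cO$ for its ring of integers,
$\pi$ for a uniformizer, $e$ for its ramification index, and $r$ for its residue
degree. Thus $[L:\Q_p]=er$, and $(\cO/\pi)^\times$ has order $p^r-1$.

\begin{lemma}\label{lem:order}
Let $\ell\neq p$ be primes and $r\geq1$. If $\ell^k$ divides $p^r-1$, then
$\ell^k\leq p^\ell r$.
\end{lemma}

\begin{proof}
Put $g=p^{\ell-1}$ if $\ell$ is odd and $g=p^2$ if $\ell=2$, so that $g\equiv1$
modulo $\ell$, respectively modulo $4$. The binomial theorem gives the familiar
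identity $\ord_\ell(g^r-1)=\ord_\ell(g-1)+\ord_\ell(r)$. Since $p^r-1$ divides
$g^r-1$, we get $\ell^k\leq(g-1)r$.
\end{proof}

\section{The proof of Theorem~\ref{thm:quadratic}}
\label{sec:quadratic}

Write $a_k(t)=f_t^k(a)$ and $b_k(t)=f_t^k(b)$, and put
$R_v=\max\{1,|a|_v,|b|_v\}$, so that $\sum_v n_v\log R_v\leq h(a)+h(b)$. Suppose
that $a_m(t_0)=b_n(t_0)$. Applying $f_{t_0}$ once more, we may assume
$m,n\geq1$.

\subsection{The case $m\neq n$}
Let $t\in\Kvbar$ be a conjugate of $t_0$, and put $T=|t|_v$. If $v$ is finite and
$T>R_v^2$, then $|a_m(t)|_v=T^{2^{m-1}}$ and $|b_n(t)|_v=T^{2^{n-1}}$ are
different, which is impossible. Now let $v$ be infinite and suppose $T>64R_v^2$.
For $|z|_v\geq T/2$ we have
$T\leq\frac12|z|_v^2\leq|f_t(z)|_v\leq2|z|_v^2$, so by induction
$$2\,(T/4)^{2^{k-1}}\leq|a_k(t)|_v,\ |b_k(t)|_v\leq\tfrac12(4T)^{2^{k-1}}
\qquad(k\geq1).$$
As $m\neq n$, this forces $(T/4)^2\leq4T$, contradicting $T>64$. Summing over
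all places gives $h(t_0)\leq2(h(a)+h(b))+\log64$, which is within the stated
bound.

\subsection{The case $m=n$}
We have $a^2\neq b^2$ and
$$a_n-b_n=(a^2-b^2)\prod_{k=1}^{n-1}(a_k+b_k),$$
so $t_0$ is a root of $P=a_N+b_N$ for some $N\geq1$. This polynomial has degree
$q:=2^{N-1}$ and leading coefficient $2$. By induction on $k$, both $\|a_k\|_v$
and $\|b_k\|_v$ are at most $R_v^{2^k}$ for finite $v$, and at most
$\frac12(2R_v)^{2^k}$ for infinite $v$. Lemma~\ref{lem:roots} yields
$$[K(t_0):K]\,h(t_0)\leq2^N\bigl(h(a)+h(b)+\log2\bigr).$$
Let $L$ be the completion of $K(t_0)$ at a place above $\fp$. Since
$er\leq[K(t_0):\Q]$, it remains to show that $2^N\leq p^2er$.

Substitute $t=b^2s$, and put $X_k(s)=a_k(b^2s)/b^{2^k}$ and
$Y_k(s)=b_k(b^2s)/b^{2^k}$. Then $X_0=a/b$, $Y_0=1$, and both sequences satisfy
\begin{equation}\label{eq:rescaled}
Z_{k+1}=Z_k^2+b^{\,2-2^{k+1}}s.
\end{equation}
Because $a/b$ and $1/b$ lie in $\pi\cO$, the polynomials $X_N,Y_N$ belong to
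$\cO[s]$, are monic of degree $q$, and satisfy
$$X_N\equiv s^q,\qquad Y_N\equiv(s+1)^q\pmod\pi.$$
The element $s_0=t_0/b^2$ of $L$ is a root of $X_N+Y_N$.

\emph{Suppose that $p$ is odd.} Then $X_N+Y_N$ has unit leading coefficient, so
$s_0\in\cO$, and its residue $\bar s_0$ satisfies
$(\bar s_0+1)^q=-\bar s_0^{\,q}$. Hence $\bar s_0\neq0$, and $1+1/\bar s_0$ has
order $2q=2^N$ in $(\cO/\pi)^\times$. By Lemma~\ref{lem:order}, $2^N\leq p^2r$.

\emph{Suppose that $p=2$.} By \eqref{eq:rescaled}, we have
$X_{k+1}+Y_{k+1}\equiv(X_k+Y_k)^2\pmod 2$. Therefore
$$X_N+Y_N=(1+a/b)^{2^N}+2Q(s),$$
where $Q\in\cO[s]$ is monic of degree $q$. As $1+a/b$ is a unit, we get
$|Q(s_0)|=|1/2|=2$. Thus $|s_0|>1$ and $|s_0|^q=2$. It follows that $q$ divides
$e$, so $2^N\leq2e$. \qed

\section{Non-archimedean collisions}
\label{sec:local}

In this section we prove the degree bound needed for general families. Here we
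rescale one orbit by the other.

\begin{prop}\label{prop:local}
Let $d\geq2$ be a power of a prime $\ell$, and let $L$ be a finite extension of
$\Q_p$. Let $x,y\in L$ and $F(z)=z^d+c_1z^{d-1}+\dots+c_d\in L[z]$ satisfy
$$|x|>1\qquad\text{and}\qquad|c_i|\leq|x|^{i-1}\quad(1\leq i\leq d).$$
If $F^N(x)=F^N(y)$, and $N\geq0$ is minimal with this property, then
$$d^N\leq d^3p^d\,[L:\Q_p].$$
\end{prop}

\begin{proof}
We may assume $N\geq1$. Put $x_n=F^n(x)$. If $|x_n|\geq|x|$, then every
coefficient of $x_n^{-d}F(x_nz)-z^d$ has absolute value at most $1/|x_n|$, and
taking $z=1$ gives $|x_{n+1}/x_n^d-1|\leq1/|x_n|$. By induction,
$|x_n|=|x|^{d^n}\geq|\pi|^{-d^n}$, and the polynomials $F_n(z):=F(x_nz)/x_{n+1}$
satisfy
$$F_n\in\cO[z],\qquad F_n(z)\equiv z^d\pmod{\pi^{d^n}},\qquad F_n(1)=1.$$
The ratios $u_n:=F^n(y)/x_n$ obey $u_{n+1}=F_n(u_n)$ and $u_N=1$. Each $F_n$ has
unit leading coefficient, so descending induction shows that
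$u_0,\dots,u_N\in\cO$. Hence
\begin{equation}\label{eq:power}
u_{n+1}\equiv u_n^d\pmod{\pi^{d^n}}\qquad(0\leq n<N).
\end{equation}
By minimality of $N$, the element $w:=u_{N-1}$ is not $1$. It is therefore a root
of $(F_{N-1}(z)-1)/(z-1)$, which gives
\begin{equation}\label{eq:last}
1+w+\dots+w^{d-1}\equiv0\pmod{\pi^{d^{N-1}}}.
\end{equation}

\emph{Suppose that $p\neq\ell$.} Then $w\not\equiv1\pmod\pi$ by \eqref{eq:last}.
By \eqref{eq:power}, the order of $u_0$ in $(\cO/\pi)^\times$ divides $d^N$ but
not $d^{N-1}$. Being a power of $\ell$, it is a multiple of $d^{N-1}$, and
Lemma~\ref{lem:order} gives $d^{N-1}\leq p^\ell r$.

\emph{Suppose that $p=\ell$.} We claim that
$$u_n\equiv1\pmod{(p,\pi^{d^{n-1}})}\qquad(1\leq n\leq N).$$
For $n=1$, this holds because $u_1^{d^{N-1}}\equiv1\pmod\pi$ and $\cO/\pi$ has
characteristic $p$. The inductive step follows from \eqref{eq:power} and the
congruence $u^d-1\equiv(u-1)^d\pmod p$.

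Now assume $d^{N-3}\geq e$. The claim gives $u_{N-2}\equiv1\pmod p$, and so
$u_{N-2}^d\equiv1\pmod{pd}$. Moreover $\pi^{d^{N-2}}$ is divisible by $p^d$,
hence by $pd$. Thus $w\equiv1\pmod{pd}$ by \eqref{eq:power}, and \eqref{eq:last}
becomes $d\equiv0\pmod{pd}$, which is absurd. Therefore $d^{N-3}<e$.
\end{proof}

\section{Families of prime power degree}
\label{sec:general}

We now prove the general theorem. Throughout this section, $K$ is a number field,
$d\geq2$, and
$$f_t(z)=z^d+A_1(t)z^{d-1}+\dots+A_d(t)\in K[t][z],\qquad\deg A_i<i.$$

\begin{theorem}\label{thm:general}
Let $d$ be a prime power and let $a,b\in K$. Suppose that, for the absolute value
given by some embedding $\Qbar\to\Qbar_p$,
\begin{itemize}
\item[(a)] the coefficients of the $A_i$ have absolute value at most $1$;
\item[(b)] $|a|\leq1<|b|$;
\item[(c)] some iterate $f_t^m(a)$ is a nonconstant polynomial in $t$ whose
leading coefficient has absolute value $1$.
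\end{itemize}
Then the set $S$ of \eqref{eq:S} has bounded height.
\end{theorem}

\noindent
These are the hypotheses of \cite[Theorem~7.1]{DGKNTY}. The conclusion there also
allows isotriviality or an identity $f^m(a)=f^n(b)$ as alternatives, which we do
not need.

If $\alpha\in K[t]$ is nonconstant, we write $\alpha_n(t)=f_t^n(\alpha(t))$.
Since $\deg A_i<i$, this polynomial has the same leading term as $\alpha^{d^n}$.
One estimate will serve both for $m\neq n$ and for $m=n$:

\begin{lemma}\label{lem:size}
Let $\alpha\in K[t]$ be nonconstant. There are constants $\gamma_v\geq0$, zero for
all but finitely many places $v$ of $K$, such that
$$\left|\frac{\log^+|\alpha_n(t)|_v}{\deg\alpha_n}-\log^+|t|_v\right|\leq\gamma_v
\qquad\text{for all $n\geq0$ and $t\in\Kvbar$.}$$
\end{lemma}

\begin{proof}
At all but finitely many finite places, every $\alpha_n$ has integral coefficients
and unit leading coefficient, and $\gamma_v=0$ works. At any other place, choose
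$\rho\in|K_v^\times|_v$ with $\rho>1$ so large that, on the region
$|t|_v\geq\rho$, the function $\log|\alpha(t)|_v-(\deg\alpha)\log|t|_v$ is
bounded and
$$|\alpha(t)|_v\geq2,\qquad\sum_i|A_i(t)|_v\,|\alpha(t)|_v^{-i}\leq\tfrac12.$$
For such $t$ and for $|z|_v\geq|\alpha(t)|_v$, we have
$|z|_v\leq\frac12|z|_v^d\leq|f_t(z)|_v\leq2|z|_v^d$. Telescoping gives
$$\bigl|\,d^{-n}\log|\alpha_n(t)|_v-\log|\alpha(t)|_v\,\bigr|\leq\log2,$$
which proves the lemma for $|t|_v\geq\rho$. In particular,
$\log^+|\alpha_n(t)|_v/\deg\alpha_n$ is bounded independently of $n$ on the circle
$|t|_v=\rho$. By the maximum principle, the same bound holds for
$|t|_v\leq\rho$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
If $|t|\leq1$, then (a) and (b) give $|f_t^m(a)|\leq1$ and
$|f_t^n(b)|=|b|^{d^n}>1$ for all $m,n$. Thus
\begin{equation}\label{eq:outside}
|t_0|>1\quad\text{for every }t_0\in S.
\end{equation}
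Let $\alpha$ be the iterate of $a$ given by (c). Some iterate $\beta$ of $b$ is
nonconstant as well. Otherwise $f_t(z)-f_0(z)\in K[t][z]$ would vanish at the
infinitely many distinct points $z=f_0^n(b)$, so $f_t$ would not depend on $t$,
contrary to (c). The set $S$ consists of the roots of the polynomials
$\alpha_m-\beta_n$, and these polynomials are nonzero by \eqref{eq:outside}.

If $\deg\alpha/\deg\beta$ is an integer power of $d$, we replace $\alpha$ or
$\beta$ by an iterate so that $\deg\alpha=\deg\beta$. In any case there is then a
$\lambda>1$ such that, whenever $m\neq n$, one of $\deg\alpha_m$ and $\deg\beta_n$
is at least $\lambda$ times the other. Choose $\gamma_v$ as in
Lemma~\ref{lem:size} for both $\alpha$ and $\beta$, and put
$\gamma=\sum_vn_v\gamma_v$. Suppose that $\alpha_m(t_0)=\beta_n(t_0)$.

\emph{The case $m\neq n$.} Let $H$ be the height of this common value. By
Lemma~\ref{lem:size}, both $H/\deg\alpha_m$ and $H/\deg\beta_n$ lie within
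$\gamma$ of $h(t_0)$. Hence $\lambda(h(t_0)-\gamma)\leq h(t_0)+\gamma$, that is,
$h(t_0)\leq\gamma(\lambda+1)/(\lambda-1)$.

\emph{The case $m=n$.} Let $N$ be minimal with $\alpha_N(t_0)=\beta_N(t_0)$, and
let $L$ be the closure of $K(t_0)$ in $\Qbar_p$. Put $x=\alpha(t_0)$ and
$y=\beta(t_0)$. The polynomial $\alpha$ has integral coefficients and unit leading
coefficient in $L$, so \eqref{eq:outside} gives
$$|x|\geq|t_0|>1\qquad\text{and}\qquad|A_i(t_0)|\leq|t_0|^{i-1}\leq|x|^{i-1}.$$
Proposition~\ref{prop:local}, with $F=f_{t_0}$, shows that
$d^N\leq d^3p^d\,[K(t_0):\Q]$. On the other hand, let
$\delta=\max\{\deg\alpha,\deg\beta\}$. By Lemma~\ref{lem:size}, both
$\log\|\alpha_N\|_v$ and $\log\|\beta_N\|_v$ are at most $\gamma_v\delta d^N$.
Applying Lemma~\ref{lem:roots} to $\alpha_N-\beta_N$, we get
$$[K(t_0):K]\,h(t_0)\leq\gamma\delta d^N+\log2.$$
The two inequalities together give
$h(t_0)\leq d^3p^d\,[K:\Q]\,(\gamma\delta+\log2)$.
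\end{proof}

For $f_t(z)=z^d+t$, condition (a) always holds, and so does (c) with $m=1$. We
thus recover the corollary drawn in \cite[Section~7]{DGKNTY}:

\begin{cor}
If $f_t(z)=z^d+t$ with $d$ a prime power, then $S$ has bounded height for every
algebraic integer $a$ and every algebraic non-integer $b$.
\end{cor}

\begin{remark}
The same proof covers \cite[Proposition~5.1]{DGKNTY}. Let $f_t(z)=z^d+t$ with $d$ a
power of $p$, and suppose that $|a|,|b|\leq1$ and $|a-b|=1$. Take $\alpha=a^d+t$
and $\beta=b^d+t$. Then $\alpha_N-\beta_N\equiv(a-b)^{d^{N+1}}\pmod p$, so this
polynomial is nonzero and its roots satisfy $|t_0|>1$. This is all that the case
$m=n$ needs from \eqref{eq:outside}, and the case $m\neq n$ is unchanged.
\end{remark}

Two questions raised in \cite{DGKNTY} are not settled here: whether $a^2\neq b^2$
suffices for bounded height in the quadratic family, and whether
Theorem~\ref{thm:general} holds in every degree.

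\end{document}
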